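\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\df}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short classification of totally umbilical surfaces]{A short proof of the classification of totally umbilical surfaces in homogeneous $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Manzano and Souam that determines the totally umbilical surfaces of all simply-connected $3$-dimensional Lie groups with a left-invariant Riemannian metric. One argument covers both unimodular and non-unimodular groups; it rests on the Cotton tensor and on the absence of closed null curves in Minkowski space.
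\end{abstract}

\maketitle

\section{Introduction}

A surface with unit normal $N$ in a Riemannian $3$-manifold is \emph{totally umbilical} if there is a function $\lambda$ such that $\nabla_XN=-\lambda X$ for every tangent vector $X$, and \emph{totally geodesic} if moreover $\lambda=0$. Manzano and Souam~\cite{MS} completed the list of these surfaces in homogeneous $3$-manifolds. The purpose of this note is to prove their theorem with very little computation.

The problem is unchanged by passing to the universal cover or rescaling the metric. Apart from the products $\s^2(\kappa)\times\R$, a simply-connected homogeneous $3$-manifold is isometric to a \emph{metric Lie group}, by which we mean a simply-connected $3$-dimensional Lie group with a left-invariant metric~\cite[Theorem~2.4]{MP}. The classification was reached in several stages, which can be ordered by the size of the isometry group.
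\begin{itemize}
\item For the space forms it is classical, see~\cite{Spivak}.
\item When the isometry group has dimension $4$, Souam and Toubiana~\cite{ST} described the totally umbilical surfaces of $\s^2\times\R$ and $\h^2\times\R$, and proved that the other spaces have none.
\item When it has dimension $3$, Tsukada~\cite{Tsu} found the totally geodesic surfaces of the unimodular groups (see~\cite{CMS} for a recent treatment which includes Lorentzian metrics), and the standard $\Sol$ was solved in~\cite{ST}. Everything else is due to~\cite{MS}.
\end{itemize}

The proof in~\cite{MS}, the only one of the whole result that we know, develops a method of~\cite{ST}. A bracket of tangent fields applied to $\lambda$ is computed in two ways, which confines the left-invariant Gauss map to a curve. Further polynomial equations for the Gauss map are then derived and solved by elimination. This involves a discussion of degenerate cases and a sextic equation for unimodular groups, and B\'ezout's theorem for non-unimodular ones.

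We keep the idea of confining the Gauss map to a curve, and we dispense with the elimination. The Lie algebra carries two natural quadratic forms: $Q$, given by the Cotton tensor, and $S$, given by the Levi-Civita connection. Our argument has two parts.
\begin{enumerate}
\item The Gauss map of a totally umbilical surface takes values in the spherical conic $Q=0$. If it is not constant, then $S$ vanishes on the tangent vectors of a closed curve contained in this conic. A closed curve is somewhere parallel to any given plane, so $S$ cannot be definite on a plane. Hence \emph{the middle eigenvalue of $S$ is zero}, provided that $Q\not\equiv0$ (Proposition~\ref{prop:key}).
\item The eigenvalues of $S$ can be read from the structure constants, and this condition singles out exactly the exceptional groups of~\cite{MS}. In those groups the surfaces are obtained in closed form (Proposition~\ref{prop:diagonal}, and Theorems~\ref{thm:uni} and~\ref{thm:nonuni}).
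\end{enumerate}

The equation $Q=0$ is an invariant form of Lemmas~3.2 and~4.2 in~\cite{MS} (we follow the numbering of the arXiv version). It comes from an identity valid in any $3$-manifold, for which we claim no novelty; the bracket computation also led Batat and Hall~\cite{BH} to a condition of conformal flatness in Walker manifolds. The new step is the closed null curve. The only results we quote in the proofs are Milnor's normal forms and Ricci curvatures~\cite{Milnor}, recalled in Section~\ref{sec:prelim}. In particular, the case of $\Sol$ and the non-existence theorem of~\cite{ST} are proved along the way. As in~\cite{MS}, the space forms and the product spaces are just identified, their totally umbilical surfaces being those in~\cite{Spivak,ST}.

Surfaces will be connected, immersed and smooth ($\mathcal C^3$ is enough), and need not be complete. Passing to a double cover if necessary, we assume that $N$ is globally defined.

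\section{Preliminaries on metric Lie groups}\label{sec:prelim}

Let $G$ be an oriented metric Lie group, with Levi-Civita connection $\nabla$ and cross product $\wedge$. We identify every tangent space of $G$ with the Lie algebra $\g$ of left-invariant fields. For $X\in\g$, the endomorphism $\nabla_X$ of $\g$ is skew-symmetric, so there is a linear map $M:\g\to\g$ such that
\[\nabla_XY=MX\wedge Y,\qquad X,Y\in\g.\]
There is also a unique bilinear form $C$ on $\g$ such that
\[C(X\wedge Y,Z)=(\nabla_X\Ric)(Y,Z)-(\nabla_Y\Ric)(X,Z).\]
The scalar curvature being constant, $C$ is the Cotton tensor (see~\cite{Mor}), although we will use nothing but its definition. Our two quadratic forms are
\[S(X)=\langle MX,X\rangle,\qquad Q(X)=C(X,X).\]
A vector $X$ is called \emph{null} if $S(X)=0$, and a regular curve in $\g$ is called \emph{null} if all its tangent vectors are null.

Let $\{E_1,E_2,E_3\}$ be a positive orthonormal basis of $\g$ which diagonalizes $\Ric$, with eigenvalues $r_1,r_2,r_3$, and let $x_1,x_2,x_3$ be the corresponding coordinates. Then
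\begin{equation}\label{eq:dric}
(\nabla_X\Ric)(E_i,E_j)=(r_i-r_j)\langle\nabla_XE_i,E_j\rangle.
\end{equation}
Since $\langle\nabla_{E_1}E_2,E_3\rangle=S(E_1)$ and $\langle\nabla_{E_2}E_1,E_3\rangle=-S(E_2)$, we get
\begin{equation}\label{eq:Q3}
Q(E_3)=(r_2-r_3)S(E_1)-(r_3-r_1)S(E_2).
\end{equation}
The same holds after permuting the indices cyclically. Adding the three identities shows that \emph{$Q$ has trace zero}.

\subsection{Unimodular groups}
If $G$ is unimodular, then by~\cite[\S4]{Milnor} there is an orthonormal basis of $\g$, which we declare positive, such that
\[[E_2,E_3]=c_1E_1,\qquad[E_3,E_1]=c_2E_2,\qquad[E_1,E_2]=c_3E_3.\]
Put $\mu_i=\frac12(c_1+c_2+c_3)-c_i$, so that $c_i=\mu_j+\mu_k$ whenever $i,j,k$ are distinct. The Koszul formula gives $ME_i=\mu_iE_i$, and the basis diagonalizes $\Ric$ with $r_i=2\mu_j\mu_k$~\cite[Theorem~4.3]{Milnor}. The components $(\nabla_{E_l}\Ric)(E_i,E_j)$ with a repeated index vanish by~\eqref{eq:dric}, so $Q$ is diagonal as well. By~\eqref{eq:Q3},
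\begin{equation}\label{eq:uni}
S=\mu_1x_1^2+\mu_2x_2^2+\mu_3x_3^2,\qquad Q(E_i)=2\mu_j^2(\mu_i-\mu_k)+2\mu_k^2(\mu_i-\mu_j).
\end{equation}

\subsection{Non-unimodular groups}\label{sec:nonuni-prelim}
If $G$ is not unimodular, then after rescaling the metric there are constants $a,b\geq0$ and an orthonormal basis of $\g$, again declared positive, such that $[E_1,E_2]=0$ and
\[[E_3,E_1]=(1+a)(E_1+bE_2),\qquad[E_3,E_2]=(1-a)(E_2-bE_1),\]
see~\cite[\S6]{Milnor} or~\cite[\S2.5]{MP}. This is the group denoted by $\R^2\ltimes_{A(a,b)}\R$ in~\cite{MS}. The Koszul formula gives
\[ME_1=abE_1-(1+a)E_2,\qquad ME_2=(1-a)E_1-abE_2,\qquad ME_3=bE_3,\]
and the basis diagonalizes $\Ric$~\cite[Lemma~6.5]{Milnor}, with
\[r_1=-2-2a(1+b^2),\quad r_2=-2+2a(1+b^2),\quad r_3=-2-2a^2(1+b^2).\]
Using~\eqref{eq:Q3} we obtain
\begin{equation}\label{eq:nonuni}
S=ab(x_1^2-x_2^2)-2ax_1x_2+bx_3^2,\qquad Q(E_3)=4a^2b(1+b^2).
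\end{equation}

\subsection{Diagonal groups}
As suggested in~\cite[Remark~4.5]{MS}, it is convenient to put $\Sol$ and the groups with $b=0$ in a single family. For $p,q\in\R$, let $G_{p,q}$ be $\R^3$ with the metric
\[e^{-2pz}\df x^2+e^{-2qz}\df y^2+\df z^2\]
and with left translations $(x,y,z)\mapsto(x_0+e^{pz_0}x,\,y_0+e^{qz_0}y,\,z_0+z)$. The orthonormal frame $E_1=e^{pz}\partial_x$, $E_2=e^{qz}\partial_y$, $E_3=\partial_z$ is left-invariant, with $[E_1,E_2]=0$, $[E_3,E_1]=pE_1$ and $[E_3,E_2]=qE_2$. We have
\begin{equation}\label{eq:nabla-diag}
\nabla_{E_1}E_1=pE_3,\quad\nabla_{E_1}E_3=-pE_1,\quad\nabla_{E_2}E_2=qE_3,\quad\nabla_{E_2}E_3=-qE_2,
\end{equation}
and the other $\nabla_{E_i}E_j$ vanish. Thus $ME_1=-pE_2$, $ME_2=qE_1$, $ME_3=0$, and $\Ric$ is diagonal with $r_1=-p(p+q)$, $r_2=-q(p+q)$, $r_3=-p^2-q^2$. By~\eqref{eq:dric}, the only components of $\nabla\Ric$ which may be non-zero are, up to symmetry,
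\[(\nabla_{E_2}\Ric)(E_2,E_3)=-(\nabla_{E_1}\Ric)(E_1,E_3)=pq(p-q).\]
Consequently,
\begin{equation}\label{eq:diag}
S=(q-p)x_1x_2,\qquad Q=2pq(p-q)x_1x_2.
\end{equation}

\section{The Gauss map of a totally umbilical surface}

Let $\Sigma$ be a totally umbilical surface in a metric Lie group $G$. Its unit normal $N=\sum_i\nu_iE_i$, regarded as a map into the unit sphere $\s^2\subset\g$, is the \emph{left-invariant Gauss map} $\nu:\Sigma\to\s^2$. Under our identifications, the tangent plane of $\Sigma$ at a point and the tangent plane of $\s^2$ at its image are the same plane $\nu^\perp\subset\g$.

\begin{lemma}\label{lem:Q}
$Q(\nu)=0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $X,Y$ be a local orthonormal tangent frame with $X\wedge Y=N$. Differentiating the umbilicity condition gives
\[R(X,Y)N=\nabla_X\nabla_YN-\nabla_Y\nabla_XN-\nabla_{[X,Y]}N=Y(\lambda)X-X(\lambda)Y.\]
Hence $\Ric(Y,N)=\langle R(X,Y)N,X\rangle=Y(\lambda)$, and likewise for $X$. The $1$-form $\Ric(\cdot,N)$ on $\Sigma$ is therefore equal to $\df\lambda$, so it is closed:
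\begin{align*}
0&=X(\Ric(Y,N))-Y(\Ric(X,N))-\Ric([X,Y],N)\\
&=C(X\wedge Y,N)+\Ric(Y,\nabla_XN)-\Ric(X,\nabla_YN).
\end{align*}
The last two terms cancel, because $\Sigma$ is totally umbilical and $\Ric$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:S}
If $X$ is tangent to $\Sigma$, then $S(X)=\langle\df\nu(X),\nu\wedge X\rangle$. In particular, $X$ is null whenever $\df\nu(X)$ is a multiple of $X$.
\end{lemma}

\begin{proof}
The Leibniz rule gives $-\lambda X=\nabla_XN=\df\nu(X)+MX\wedge\nu$. Take the inner product with $\nu\wedge X$, and note that $\langle MX\wedge\nu,\nu\wedge X\rangle=-\langle MX,X\rangle$ since $\nu$ is a unit vector orthogonal to $X$.
\end{proof}

Assume that $Q\not\equiv0$. As $Q$ has trace zero, it is indefinite, and the set $\{v\in\s^2:Q(v)=0\}$ is the union of two regular closed analytic curves $\Gamma_1,\Gamma_2$ with at most two common points. Indeed, if $Q$ is degenerate, these are two great circles. Otherwise, any orthonormal basis diagonalizing $Q$ can be ordered as $\{e_1,e_2,e_3\}$ in such a way that they are the radial projections of two ellipses
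\begin{equation}\label{eq:ellipse}
t\mapsto\alpha\cos t\,e_1+\beta\sin t\,e_2\pm e_3,\qquad\alpha,\beta>0.
\end{equation}

\begin{proposition}\label{prop:key}
Let $\Sigma$ be a totally umbilical surface in a metric Lie group with $Q\not\equiv0$.
\begin{itemize}
\item[(a)] If $\nu$ is constant, then $S$ vanishes on the plane $\nu^\perp$.
\item[(b)] If $\nu$ is not constant, then $\Gamma_1$ or $\Gamma_2$ is a null curve.
\end{itemize}
In both cases, the eigenvalues $s_1\leq s_2\leq s_3$ of $S$ satisfy $s_2=0$.
\end{proposition}

\begin{proof}
Item (a) is immediate from Lemma~\ref{lem:S}. If $\nu$ is not constant, then its image is infinite, because $\Sigma$ is connected, and lies in $\Gamma_1\cup\Gamma_2$ by Lemma~\ref{lem:Q}. We may assume that it contains infinitely many points of $\Gamma_1\setminus\Gamma_2$. Let $v=\nu(\xi)$ be one of them and let $X$ span the tangent line of $\Gamma_1$ at $v$. Being orthogonal to $v$, the vector $X$ is also tangent to $\Sigma$ at $\xi$. A neighborhood of $\xi$ is mapped by $\nu$ into $\Gamma_1$, so $\df\nu_\xi(X)$ is a multiple of $X$, and $X$ is null by Lemma~\ref{lem:S}. Thus, if $\gamma$ is a regular periodic analytic parametrization of $\Gamma_1$, the analytic function $S(\gamma')$ has infinitely many zeros in a period. It vanishes identically, which proves (b).

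It follows that every $2$-dimensional subspace $P\subset\g$ contains a non-zero null vector. In case (a), take it in $P\cap\nu^\perp$. In case (b), take a tangent vector to the closed null curve at a point where the height over $P$ is maximal. If $s_2\neq0$, however, then $S$ is definite on the plane spanned by two orthogonal eigenvectors, with eigenvalues $s_2,s_3$ if $s_2>0$, or $s_1,s_2$ if $s_2<0$. Hence $s_2=0$.
\end{proof}

\section{Totally umbilical surfaces in the diagonal case}

Suppose that $pq(p-q)\neq0$ and write $k=p-q$. We define a surface in $G_{p,q}$ by
\begin{equation}\label{eq:surface}
\Sigma_x=\left\{\left(x,\ \frac1k\int_0^\theta(\cos t)^{-q/k}\,\df t,\ -\frac1k\log\cos\theta\right):x\in\R,\ |\theta|<\frac\pi2\right\}.
\end{equation}
The map $(x,y,z)\mapsto(y,x,z)$ is an isometry from $G_{q,p}$ to $G_{p,q}$, and we call $\Sigma_y\subset G_{p,q}$ the image of the surface $\Sigma_x$ of $G_{q,p}$. The surfaces $\Sigma_x$ and $\Sigma_y$ are invariant under the flows of the Killing fields $\partial_x$ and $\partial_y$, respectively. In~\eqref{eq:surface}, $y$ is a strictly monotonic function of $\theta$, and $|z|\to\infty$ as $|\theta|\to\frac\pi2$. Both surfaces are therefore properly embedded, and hence complete.

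\begin{proposition}\label{prop:diagonal}
If $pq(p-q)\neq0$, then the totally umbilical surfaces of $G_{p,q}$ are precisely the open parts of
\begin{itemize}
\item the planes $\{x=x_0\}$ and $\{y=y_0\}$, which are totally geodesic;
\item the left translates of $\Sigma_x$ and $\Sigma_y$, on which $\lambda$ never vanishes.
\end{itemize}
The surfaces $\Sigma_x$ and $\Sigma_y$ are congruent if and only if $q=-p$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be totally umbilical. Lemma~\ref{lem:Q} and~\eqref{eq:diag} give $\nu_1\nu_2=0$, and we first check that one factor vanishes on all of $\Sigma$. At a point where $\nu_1=\nu_2=0$, the vector $E_1+E_2$ is tangent and not null, so $\df\nu\neq0$ by Lemma~\ref{lem:S}; that is, $\df\nu_1\neq0$ or $\df\nu_2\neq0$. Hence every point of $\Sigma$ has a neighborhood in which one of $\nu_1,\nu_2$ is non-zero on a dense subset, and the other one vanishes identically. The interiors of $\{\nu_1=0\}$ and $\{\nu_2=0\}$ are thus disjoint and cover $\Sigma$, so one of them is $\Sigma$. Exchanging $(x,p)$ with $(y,q)$ if necessary, we may assume that $\nu_1\equiv0$.

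On any surface with $\nu_1\equiv0$ we can write $N=-\sin\theta\,E_2+\cos\theta\,E_3$ for a locally defined function $\theta$. The fields $E_1$ and $T=\cos\theta\,E_2+\sin\theta\,E_3$ form a tangent frame, and~\eqref{eq:nabla-diag} yields
\[\nabla_{E_1}N=-p\cos\theta\,E_1-E_1(\theta)T,\qquad\nabla_TN=-(T(\theta)+q\cos\theta)T.\]
Such a surface is totally umbilical if and only if
\begin{equation}\label{eq:theta}
E_1(\theta)=0,\qquad T(\theta)=k\cos\theta,
\end{equation}
and then $\lambda=p\cos\theta$.

Since $E_1(z)=0$ and $T(z)=\sin\theta$, equations~\eqref{eq:theta} imply that $e^{kz}\cos\theta$ is constant on $\Sigma$. If the constant is zero, then $N=\pm E_2$ and $\Sigma$ lies in a plane $\{y=y_0\}$. If not, we make it equal to $1$ by choosing the sign of $N$ and applying a left translation. Then $\theta$ is globally defined with values in $(-\frac\pi2,\frac\pi2)$, and $z=-\frac1k\log\cos\theta$. Comparing $E_1(y)=0$ and $T(y)=e^{qz}\cos\theta$ with~\eqref{eq:theta}, we find
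\[\df y=\tfrac1k\,e^{qz}\,\df\theta=\tfrac1k(\cos\theta)^{-q/k}\,\df\theta.\]
So $\Sigma$ lies in $\Sigma_x$, up to a translation in $y$.

Conversely, the planes $\{y=y_0\}$ satisfy~\eqref{eq:theta} with $\theta=\frac\pi2$ and $\lambda=0$. In the coordinates $(x,\theta)$ of $\Sigma_x$ we have $k\cos\theta\,\partial_\theta=\cos\theta\,E_2+\sin\theta\,E_3$, so this surface also satisfies~\eqref{eq:theta}, and $\lambda=p\cos\theta\neq0$ on it.

Finally, the maximum of $|\lambda|$ is $|p|$ on $\Sigma_x$ and $|q|$ on $\Sigma_y$. As $p\neq q$, these surfaces can be congruent only if $q=-p$. In that case $(x,y,z)\mapsto(y,x,-z)$ is an isometry of $G_{p,q}$ which takes one to the other.
\end{proof}

\section{The unimodular case}

\begin{theorem}[Manzano--Souam, unimodular groups]\label{thm:uni}
Consider a unimodular metric Lie group $G$, with its structure constants ordered as $c_3\leq c_2\leq c_1$.
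\begin{enumerate}
\item If the three constants agree, or if two of them agree and the remaining one is zero, then $G$ is isometric to a round sphere or to $\R^3$.
\item If $c_3<0<c_1$ and $c_2=c_1+c_3$, then the left-invariant distributions
\[P_\pm=\mathrm{span}\{\sqrt{c_1}\,E_1\pm\sqrt{-c_3}\,E_3,\ E_2\}\]
are integrable and have totally geodesic leaves. Moreover:
\begin{itemize}
\item For $c_2\neq0$, every totally umbilical surface is an open part of a leaf.
\item For $c_2=0$, $G$ is $\Sol$ with a multiple of its standard metric. Up to isometries of $G$, there is exactly one complete totally umbilical surface which is not totally geodesic, namely~\eqref{eq:surface} with $p=-q=c_1$. Every totally umbilical surface is congruent to an open part of it, or is an open part of a leaf.
\end{itemize}
\item No other $G$ contains a totally umbilical surface.
\end{enumerate}
\end{theorem}

\begin{proof}
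We have $\mu_1\leq\mu_2\leq\mu_3$. The hypothesis of (1) says that the $\mu_i$ are all equal or that two of them are zero. Then $r_1=r_2=r_3\geq0$, so $G$ has constant non-negative curvature, and (1) follows.

Assume from now on that we are not in case (1). Then $\mu_1<\mu_3$, and $\mu_1<0<\mu_3$ if $\mu_2=0$, so~\eqref{eq:uni} gives
\[Q(E_3)=2\mu_1^2(\mu_3-\mu_2)+2\mu_2^2(\mu_3-\mu_1)>0.\]
If $G$ contains a totally umbilical surface, Proposition~\ref{prop:key} forces $\mu_2=0$. This means that $c_2=c_1+c_3$, and then $c_3=\mu_1<0<\mu_3=c_1$. This proves (3).

In case (2), formulas~\eqref{eq:uni} become
\[S=c_3x_1^2+c_1x_3^2,\qquad Q=2c_1c_3\,(c_1x_1^2-c_2x_2^2+c_3x_3^2),\]
and the set of null vectors is $P_+\cup P_-$. Since $M$ is symmetric and $S$ vanishes on $P_\pm$, the vector $MX$ is orthogonal to $P_\pm$ for all $X\in P_\pm$. Hence $\nabla_XY=MX\wedge Y$ belongs to $P_\pm$ for all $X,Y\in P_\pm$, which shows that $P_\pm$ is integrable with totally geodesic leaves.

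If $c_2\neq0$, then $Q$ is non-degenerate. Taking $t=0$ and $t=\frac\pi2$ in~\eqref{eq:ellipse}, we see that each of the curves $\Gamma_1,\Gamma_2$ has two of the vectors $E_1,E_2,E_3$ among its tangent vectors. Only $E_2$ is null, so neither curve is null. By Proposition~\ref{prop:key}, a totally umbilical surface has constant Gauss map and $\nu^\perp$ is $P_+$ or $P_-$, so the surface lies in a leaf.

If $c_2=0$, then $c_3=-c_1$, and the orthonormal basis $F_1=\frac1{\sqrt2}(E_1+E_3)$, $F_2=\frac1{\sqrt2}(E_1-E_3)$, $F_3=E_2$ satisfies
\[[F_1,F_2]=0,\qquad[F_3,F_1]=c_1F_1,\qquad[F_3,F_2]=-c_1F_2.\]
Thus $G=G_{c_1,-c_1}$, which is homothetic to the standard $\Sol=G_{1,-1}$, and the leaves of $P_+$ and $P_-$ are the planes $\{y=y_0\}$ and $\{x=x_0\}$. Proposition~\ref{prop:diagonal} finishes the proof.
\end{proof}

\begin{remark}
By uniqueness, the surface obtained for $c_2=0$ is the one discovered by Souam and Toubiana~\cite{ST}.
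\end{remark}

\section{The non-unimodular case}

\begin{theorem}[Manzano--Souam, non-unimodular groups]\label{thm:nonuni}
Consider the non-unimodular metric Lie group $G$ with parameters $a,b\geq0$, as in Section~\ref{sec:nonuni-prelim}.
\begin{enumerate}
\item For $a=0$, $G$ is isometric to $\h^3$.
\item For $a=1$ and $b=0$, $G$ is isometric to $\h^2(-4)\times\R$.
\item For $a\notin\{0,1\}$ and $b=0$, the totally umbilical surfaces of $G$ are the open parts of the following ones:
\begin{itemize}
\item The leaves of $\mathrm{span}\{E_1,E_3\}$ and $\mathrm{span}\{E_2,E_3\}$, which are totally geodesic.
\item The left translates of the surfaces $\Sigma_x$ and $\Sigma_y$ of $G=G_{1+a,1-a}$, invariant under the flows of $\partial_x$ and $\partial_y$, respectively. These two surfaces are complete, not totally geodesic, and not congruent to each other.
\end{itemize}
\item For $ab\neq0$, $G$ contains no totally umbilical surface.
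\end{enumerate}
\end{theorem}

\begin{proof}
If $a=0$, then $r_1=r_2=r_3=-2$, so $G$ has constant curvature $-1$. If $b=0$, then $G=G_{1+a,1-a}$. For $a=1$ its metric is $(e^{-4z}\df x^2+\df z^2)+\df y^2$, which gives (2). For $a\notin\{0,1\}$ we have $pq(p-q)=2a(1-a^2)\neq0$ and $p+q=2\neq0$, so (3) is Proposition~\ref{prop:diagonal}.

If $ab\neq0$, then~\eqref{eq:nonuni} shows that $Q\not\equiv0$ and that the eigenvalues of $S$ are $b$ and $\pm a\sqrt{1+b^2}$. None of them is zero, so (4) follows from Proposition~\ref{prop:key}.
\end{proof}

\begin{remark}
In case (3), the integral in~\eqref{eq:surface} diverges at $\theta=\pm\frac\pi2$ exactly when $a\leq\frac13$. For $a>\frac13$, the profile curve of $\Sigma_x$ is therefore a graph over a bounded interval of the $y$-axis, rather than an entire graph as asserted in the proof of Theorem~4.4 in the 2013 preprint of~\cite{MS}. The surface is still complete, and the statement of that theorem is not affected.
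\end{remark}

\begin{thebibliography}{99}

\bibitem{BH}
W.~Batat, S.~J.~Hall.
\newblock Totally umbilical surfaces in three-manifolds with a parallel null vector field.
\newblock arXiv:1703.02413.

\bibitem{CMS}
I.~Castro, J.~M.~Manzano, J.~S.~Santiago.
\newblock Isometric immersions into three-dimensional unimodular metric Lie groups.
\newblock arXiv:2507.16728.

\bibitem{MS}
J.~M.~Manzano, R.~Souam.
\newblock The classification of totally umbilical surfaces in homogeneous $3$-manifolds.
\newblock \emph{Math. Z.} \textbf{279} (2015), 557--576. arXiv:1302.2876.

\bibitem{MP}
W.~H.~Meeks, J.~P\'erez.
\newblock Constant mean curvature surfaces in metric Lie groups.
\newblock \emph{Contemp. Math.} \textbf{570} (2012), 25--110.

\bibitem{Milnor}
J.~Milnor.
\newblock Curvatures of left invariant metrics on Lie groups.
\newblock \emph{Advances in Math.} \textbf{21} (1976), 293--329.

\bibitem{Mor}
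S.~Moroianu.
\newblock The Cotton tensor and Chern--Simons invariants in dimension $3$: an introduction.
\newblock arXiv:1509.05156.

\bibitem{ST}
R.~Souam, E.~Toubiana.
\newblock Totally umbilic surfaces in homogeneous $3$-manifolds.
\newblock \emph{Comment. Math. Helv.} \textbf{84} (2009), 673--704.

\bibitem{Spivak}
M.~Spivak.
\newblock \emph{A comprehensive introduction to differential geometry}, vol.~IV.
\newblock Publish or Perish.

\bibitem{Tsu}
K.~Tsukada.
\newblock Totally geodesic submanifolds of Riemannian manifolds and curvature-invariant subspaces.
\newblock \emph{Kodai Math. J.} \textbf{19} (1996), 395--437.

\end{thebibliography}

\end{document}
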